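\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tm}{\widetilde{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Index}{Index}

\title{The Godbillon-Vey cocycle and Hilbert-Schmidt commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
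We give a short proof of the theorem of MacDonald and Rennie that the Godbillon-Vey cyclic cocycle of a transversely oriented codimension 1 foliation is the Chern character of a semifinite spectral triple. The character is evaluated from its definition by one integral over the real line, with no use of $KK$-theory or of the local index formula.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of MacDonald and Rennie \cite[Theorem 4.1]{MR} by a direct calculation with convolution kernels. We treat the same spectral triple, over the full holonomy groupoid, and obtain the same constant. The conclusion is slightly sharper: the cocycle that defines the Chern character is itself a multiple of the Godbillon-Vey cocycle, with no coboundary term.

A transversely oriented foliation $(M,\cF)$ of codimension 1 is the kernel of a nowhere vanishing 1-form $\omega$. Writing $d\omega=\beta\wedge\omega$, Godbillon and Vey \cite{GV} found that the de Rham class of $\beta\wedge d\beta$ depends only on $\cF$. Connes \cite{cyctrans} carried this invariant into cyclic cohomology. In the work of Connes and Moscovici \cite[Proposition 19]{CM} it takes the form
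\begin{equation}\label{gv}
\phi_{GV}(a_0,a_1)=\tau_Q\big(a_0\,\delta_1(a_1)\big),
\end{equation}
where $\tau_Q$ is a trace on the convolution algebra of the transverse frame bundle $Q$, and $\delta_1$ is a derivation which records the second derivative of the holonomy.

Connes and Moscovici use an \'{e}tale groupoid. Working instead with the holonomy groupoid itself, MacDonald and Rennie built a semifinite spectral triple $(\cA,\cH,\cB)$ whose Chern character is $(2\pi i)^{1/2}\phi_{GV}$. They obtain the triple by descent from an unbounded Kasparov module which is equivariant for a non-Hausdorff groupoid. They then estimate iterated commutators with $\cB^2$ to verify smooth summability and isolated spectral dimension. Finally they apply the nonunital semifinite local index formula, the main theorem of the memoir \cite{CGRS}, to replace the Chern character by a residue. MacDonald \cite{Mac} later derived $\phi_{GV}$ by Chern-Weil theory and matched it with this residue. The recent preprint \cite{AAS} also concerns the Godbillon-Vey invariant in $KK$-theory; we have not had access to its full text, and make no comparison with it.

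None of these three steps is needed. The derivation $\delta_1$ is multiplication by a real groupoid cocycle $k$. In a suitable coordinate $t$, the operator $\cB$ is multiplication by $t$, and an arrow $g$ translates $t$ by $k(g)$. The kernel of $[\sgn(\cB),a]$ is therefore nonzero only where this translation changes the sign of $t$, which happens on an interval of signed length $k(g)$. So the commutator is Hilbert-Schmidt, and integrating over the interval produces the $\delta_1$ in \eqref{gv}. The one theorem we import is the classical construction of the trace of a Hilbert algebra, which is needed to define the triple in any case.

The paper is arranged as follows. Section 2 recalls that construction and the definition of the Chern character. Section 3 builds the spectral triple, and Section 4 proves the theorem. Section 5, which is not needed for the proof, recovers the residue formula of \cite{MR} and the numerical index formula. No result of \cite{MR} is assumed.

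\subsection{Acknowledgements}

The spectral triple and the theorem are due to MacDonald and Rennie, and the coordinate $t$ already occurs as a substitution in their trace computations. Skew products of groupoids are taken from Renault \cite{Ren}. Our count of sign changes is a continuous version of the familiar calculation, in Fourier modes, of Connes' character for the circle (see \cite[Chapter IV]{ncg}).

The closest earlier method is that of Phillips and Raeburn \cite{PR}. They use Hilbert algebras and the Hilbert transform to prove an index theorem for flows with an invariant trace, extending a theorem of Lesch \cite{Les} which is closely tied to Connes' Thom isomorphism \cite{thom}. The spectral triples of such flows are treated in \cite{CGPRS} through the local index formula. Our calculation can be read as a Fourier transformed version of the Phillips-Raeburn method for the flow $a\mapsto e^{i\theta k}a$. In this picture the Hilbert transform is multiplication by a sign, so neither singular integrals nor crossed products by $\RB$ appear.

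\section{Background}

Inner products are linear in the second variable. Manifolds are second countable. If $X$ is a possibly non-Hausdorff manifold, $C_c(X)$ denotes the span of the functions that are continuous and compactly supported on a Hausdorff open subset and zero elsewhere.

\subsection{Hilbert algebras}

A \emph{Hilbert algebra} is a $*$-algebra $\fA$ with an inner product such that the involution is isometric, left multiplication by each $\rho\in\fA$ is bounded with adjoint left multiplication by $\rho^*$, and products span a dense subspace. Let $\cH$ be its completion, $\cN$ the weak closure of the left multiplications, and $R_\rho$ the operator of right multiplication by $\rho$. A vector $\xi\in\cH$ is \emph{bounded} if there is a bounded operator $L_\xi$ with $L_\xi\rho=R_\rho\xi$ for all $\rho\in\fA$.

\begin{thm}[{\cite[Part I, Chapters 5 and 6]{Dix}}]\label{hilb}
The algebra $\cN$ is the commutant of $\{R_\rho:\rho\in\fA\}$. It contains $L_\xi$ for every bounded vector $\xi$, and it carries a faithful normal semifinite trace $\tau$ with $\tau(L_\xi^*L_\zeta)=(\xi|\zeta)$ for all bounded vectors $\xi,\zeta$.
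\end{thm}

An element $T\in\cN$ is \emph{$\tau$-Hilbert-Schmidt} if $\tau(T^*T)<\infty$. The spectral projections $1_{(\epsilon,\infty)}(|T|)$, $\epsilon>0$, then have finite trace. Hence $T$ is \emph{$\tau$-compact}, that is, it lies in the norm closed ideal generated by the projections of finite trace.

\subsection{Semifinite spectral triples and the Chern character}

An odd \emph{semifinite spectral triple} $(\cA,\cH,\cB)$ relative to $(\cN,\tau)$ consists of a $*$-algebra $\cA$ represented in $\cN$ and a self-adjoint operator $\cB$ affiliated to $\cN$. One requires that each $a\in\cA$ preserve the domain of $\cB$, that $[\cB,a]$ be bounded, and that $a(1+\cB^2)^{-1/2}$ be $\tau$-compact.

Since $\cB$ need not be invertible, the Chern character is defined after doubling. For $\mu>0$ put
\begin{equation}\label{double}
\chi(t):=\frac{t}{\sqrt{t^2+\mu^2}},\qquad
\psi(t):=\frac{\mu}{\sqrt{t^2+\mu^2}},\qquad
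f:=\begin{pmatrix}\chi&\psi\\ \psi&-\chi\end{pmatrix},\qquad
p:=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\end{equation}
Then $f^2=1$, and $F:=f(\cB)$ is the phase of $\left(\begin{smallmatrix}\cB&\mu\\ \mu&-\cB\end{smallmatrix}\right)$. Let $a\in\cA$ act on $\cH\oplus\cH$ as $\hat a:=a\otimes p$, and write $\tau$ also for $\tau\otimes\tr$ on matrices over $\cN$.

\begin{defn}\label{chern}
Suppose that $[F,\hat a]$ is $\tau$-Hilbert-Schmidt for all $a\in\cA$. The \textbf{Chern character} of $(\cA,\cH,\cB)$ is the periodic cyclic cohomology class of
\[
\Ch_\mu(a_0,a_1):=\tfrac14(2\pi i)^{1/2}\,\tau\big(F[F,\hat a_0][F,\hat a_1]\big).
\]
\end{defn}

This is Connes' character \cite[Chapter IV.1]{ncg}, in the form \cite[Section 3]{CGRS} on which \cite{MR} relies. It is written there as $\sqrt{2i}\,\Gamma(\frac32)\,\tau'(\hat a_0[F,\hat a_1])$, with $\tau'(T)=\frac12\tau(F(FT+TF))$. The two expressions agree because $F$ anticommutes with $[F,\hat a_1]$. When $\cB$ is injective we also allow $\mu=0$, which gives the character of the undoubled phase $\sgn(\cB)$.

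\section{Construction of the spectral triple}

From now on $(M,\cF)$ is a transversely oriented foliated manifold of codimension 1, with normal bundle $N$ and holonomy groupoid $\cG$. We assume neither that $M$ is compact nor that $\cG$ is Hausdorff. Fix a transverse volume form $\omega$ and a Bott connection on $N$. Fix also a smooth positive leafwise density $\ell$, which lets us regard leafwise half-densities as functions.

\subsection{The frame groupoid}

Trivialise $N$ by $\omega$. Then $u\in\cG$ acts on $N$ by a scalar $\Delta(u)>0$, and $r^*\omega=\Delta\,s^*\omega$ on $\cG$. With a logarithmic fibre coordinate, the bundle of positive frames of $N$ is $Q=M\times\RB$, and
\[
u\cdot(s(u),c)=(r(u),c+\log\Delta(u)).
\]
The orbits foliate $Q$. The normal bundle of this foliation is framed by $\partial_c$ and the horizontal lift of the section of $N$ dual to $\omega$. Holonomy fixes $\partial_c$, commutes with translation in $c$, and covers the action on $N$. Its matrix in this frame is therefore $\left(\begin{smallmatrix}1&\delta(u)\\0&\Delta(u)\end{smallmatrix}\right)$ for a smooth function $\delta$ on $\cG$, which is written $\partial\log\Delta$ in \cite{MR}. Multiplying matrices gives
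\begin{equation}\label{delta}
\delta(uv)=\delta(v)+\Delta(v)\delta(u),\qquad \delta(u^{-1})=-\Delta(u)^{-1}\delta(u).
\end{equation}

Let $G:=Q\rtimes\cG$. We write its arrows as $g=(u,c)$, with range $(r(u),c)$ and source $(s(u),c-\log\Delta(u))$. Each range fibre $G^q$ covers a leaf of $\cF$, so $\ell$ lifts to a Haar system $(\lambda^q)_{q\in Q}$. Define a function on $G$ and measures on $Q$ and $G$ by
\[
k(u,c):=e^c\delta(u^{-1}),\qquad d\nu:=e^{-c}\,\ell\,|\omega|\,dc,\qquad m:=\int_Q\lambda^q\,d\nu(q).
\]

\begin{lemma}\label{geom}
We have $k(gh)=k(g)+k(h)$, and $m$ is invariant under inversion.
\end{lemma}

\begin{proof}
For $g=(u,c)$ and $h=(v,c-\log\Delta(u))$, Equation \eqref{delta} gives
\[
k(gh)=e^c\delta(v^{-1}u^{-1})=e^c\delta(u^{-1})+e^c\Delta(u)^{-1}\delta(v^{-1})=k(g)+k(h).
\]
The measure $m$ is the product of the density $r^*\ell\;s^*\ell\;|r^*\omega|$ on $\cG$ with $e^{-c}dc$. Inversion exchanges $r$ and $s$, which multiplies the first factor by $\Delta(u)^{-1}$. It also replaces $c$ by $c-\log\Delta(u)$, which multiplies the second factor by $\Delta(u)$.
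\end{proof}

On the convolution algebra $\cA:=C_c(G)$ put $\delta_1(a):=ka$ and $\tau_Q(a):=\int_Qa|_Q\,d\nu$.

\begin{defn}
The \textbf{Godbillon-Vey cocycle} on $\cA$ is
\begin{equation}\label{phi}
\phi_{GV}(a_0,a_1):=\tau_Q\big(a_0\,\delta_1(a_1)\big)=\int_G a_0(g)\,k(g^{-1})\,a_1(g^{-1})\,dm(g).
\end{equation}
\end{defn}

\begin{rmk}\normalfont
This is the cocycle of \cite[Section 4.3]{MR}. To see that it is the global form of the Connes-Moscovici cocycle, suppose that near each end of $u$ there is a transverse coordinate $y$ in which $\omega=dy$ and the connection is trivial. Let $\varphi$ be the holonomy germ of $u^{-1}$, and put $y_1=e^c$. Then $k=y_1(\log\varphi')'(y)$, and the transverse part of $\nu$ is $y_1^{-2}\,dy\,dy_1$. These are the formulae that define the derivation and the trace in \cite{CM}.
\end{rmk}

\subsection{The skew product}

The triple of \cite[Section 4.2]{MR} lives on the horizontal covector bundle $H^*=Q\times\RB$. This space carries the measure $\ell\,|\omega|\,dc\,d\eta$ and the action
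\[
u^{-1}\cdot(r(u),c,\eta)=\big(s(u),\,c-\log\Delta(u),\,\Delta(u)\eta+\delta(u)\big),
\]
and the operator $\cB$ is multiplication by $e^c\eta$. We take
\[
t:=e^c\eta
\]
as the fibre coordinate. The measure becomes $d\nu\,dt$, and by \eqref{delta} the displayed map sends $t$ to $t+e^c\Delta(u)^{-1}\delta(u)=t-k(u,c)$. Thus $H^*\rtimes\cG$ is the skew product $\tG:=G\times\RB$. Writing
\[
t':=t-k(g)
\]
throughout, the arrow $(g,t)$ has range $(r(g),t)$, source $(s(g),t')$ and inverse $(g^{-1},t')$. In particular, \emph{inversion exchanges $t$ and $t'$}. By Lemma \ref{geom}, inversion preserves the measure $d\tm:=dm\,dt$. Convolution and involution are given by
\begin{equation}\label{conv}
(K*\xi)(g,t)=\int K(h,t)\,\xi\big(h^{-1}g,\,t-k(h)\big)\,d\lambda^{r(g)}(h),\qquad K^*(g,t)=\overline{K(g^{-1},t')}.
\end{equation}

Let $\cH:=L^2(\tG,\tm)$. By a \emph{kernel} we mean a bounded Borel function on $\tG$ which vanishes outside $C\times\RB$, where $C$ is a finite union of compact subsets of charts of $G$. We may take $C=C^{-1}$. For such a set, $k|_C$ is bounded, and both $m(C)$ and $\Lambda:=\sup_q\lambda^q(C)$ are finite. Elements of $C_c(\tG)$ are kernels. So are elements of $\cA$, regarded as functions independent of $t$.

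\begin{lemma}\label{bounded}
For each kernel $K$, the operator $L_K\xi:=K*\xi$ is bounded on $\cH$, with adjoint $L_{K^*}$. The image of $C_c(\tG)$ in $\cH$ is a Hilbert algebra with completion $\cH$.
\end{lemma}

\begin{proof}
Write $\beta,\gamma$ for arrows of $\tG$, and $\lambda$ also for its Haar system. The Cauchy-Schwarz inequality gives
\[
|(K*\xi)(\gamma)|^2\leq\Lambda\|K\|_\infty^2\int_{C\times\RB}|\xi(\beta^{-1}\gamma)|^2\,d\lambda^{r(\gamma)}(\beta).
\]
Integrate over $\gamma$, and substitute first $\gamma\mapsto\beta\gamma$ and then $\beta\mapsto\beta^{-1}$. This yields
\[
\|K*\xi\|^2\leq\Lambda\|K\|_\infty^2\int_{C\times\RB}\Big(\int|\xi|^2\,d\lambda^{r(\beta)}\Big)d\tm(\beta)\leq\Lambda^2\|K\|_\infty^2\|\xi\|^2.
\]
The same two substitutions give $(K*\xi|\zeta)=(\xi|K^**\zeta)$. The involution is isometric because inversion preserves $\tm$, and $C_c(\tG)$ is dense in $\cH$.

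It remains to see that products are dense. Let $\rho$ be continuous with compact support in a chart. Choose nonnegative $\epsilon_n\in C_c(\tG)$, supported on leafwise paths of length at most $1/n$, with integral 1 on each range fibre over a fixed compact neighbourhood of $r(\operatorname{supp}\rho)$. By uniform continuity, $\epsilon_n*\rho\to\rho$ uniformly, with supports eventually in a fixed compact subset of the chart. Hence $\epsilon_n*\rho\to\rho$ in $\cH$.
\end{proof}

\subsection{The spectral triple}

Let $(\cN,\tau)$ be given by Theorem \ref{hilb}. For $\rho_1,\rho_2\in C_c(\tG)$, the inner product $(\rho_1|\rho_2)$ is the integral of $\rho_1^**\rho_2$ over the unit space $H^*$. So $\cH$ is the GNS space of the trace $\tau_{H^*}$ of \cite{MR}, and $\tau$ is its normal extension. Let $a\in\cA$ act as $L_a$, and let $\cB$ be multiplication by $t$ on its maximal domain. This operator is self-adjoint and injective. It has $C_c(\tG)$ as a core, since multiplication by $t\pm i$ maps that space onto itself. Thus $(\cA,\cH,\cB)$ and $(\cN,\tau)$ are exactly the data of \cite[Section 4.2]{MR}.

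All our calculations use the following two rules. They extend entrywise to matrix valued kernels, with a matrix trace inserted in the integrand of \eqref{trace}.

\begin{lemma}\label{rules}
If $K$ is a kernel and $w$ is a bounded Borel function on $\RB$, then $L_K$ and $w(\cB)$ lie in $\cN$, and
\begin{equation}\label{mult}
w(\cB)L_K=L_{w(t)K},\qquad L_K\,w(\cB)=L_{Kw(t')}.
\end{equation}
If $K_0,K_1$ are square integrable kernels, then $L_{K_0},L_{K_1}$ are $\tau$-Hilbert-Schmidt, and
\begin{equation}\label{trace}
\tau(L_{K_0}L_{K_1})=\int_G\int_\RB K_0(g,t)\,K_1(g^{-1},t')\,dt\,dm(g).
\end{equation}
\end{lemma}

\begin{proof}
For $\rho\in C_c(\tG)$ and $\xi\in\cH$ we have $R_\rho\xi=(\rho^**\xi^*)^*=\xi*\rho$. This operator commutes with $L_K$ by associativity, and with $w(\cB)$ by \eqref{conv}. So $L_K,w(\cB)\in\cN$ by Theorem \ref{hilb}. The identities \eqref{mult} are read off from \eqref{conv}. A square integrable kernel $K$ is a bounded vector, because $R_\rho K=K*\rho=L_K\rho$. Hence $\tau(L_K^*L_K)=\|K\|^2$ and $\tau(L_{K_0}L_{K_1})=(K_0^*|K_1)$, which is \eqref{trace}.
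\end{proof}

\begin{prop}\label{triple}
The triple $(\cA,\cH,\cB)$ is an odd semifinite spectral triple relative to $(\cN,\tau)$, and $[\cB,a]=\delta_1(a)$ for all $a\in\cA$.
\end{prop}

\begin{proof}
By Lemmas \ref{bounded} and \ref{rules}, $\cA$ is represented in $\cN$ and $\cB$ is affiliated to $\cN$. The vectors with bounded support in $t$ form a core for $\cB$. Each $a\in\cA$ preserves this core, since $k$ is bounded where $a\neq0$. On the core, \eqref{conv} shows that $[\cB,a]$ is convolution by $(t-t')a=ka$, which is a bounded operator. Since $\cB$ is closed, $a$ preserves its domain. Finally, $a(1+\cB^2)^{-1/2}$ has the square integrable kernel $a(g)(1+t'^2)^{-1/2}$, so it is $\tau$-compact.
\end{proof}

\section{The index theorem}

\begin{thm}[{MacDonald and Rennie \cite[Theorem 4.1]{MR}}]\label{main}
Let $(M,\cF)$ be a transversely oriented foliated manifold of codimension 1. The Chern character of $(\cA,\cH,\cB)$ is the class of $(2\pi i)^{1/2}\phi_{GV}$. More precisely, for every $\mu\geq0$ the commutators $[F,\hat a]$, $a\in\cA$, are $\tau$-Hilbert-Schmidt, and
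\[
\Ch_\mu(a_0,a_1)=(2\pi i)^{1/2}\,\tau_Q\big(a_0\,\delta_1(a_1)\big)\qquad\text{for all }a_0,a_1\in\cA.
\]
\end{thm}

The proof comes down to the following integral, in which $\chi$ is the function from \eqref{double}.

\begin{lemma}\label{shift}
For $\kappa\in\RB$, the function $\chi(t)-\chi(t-\kappa)$ does not change sign, and its integral over $\RB$ is $2\kappa$.
\end{lemma}

\begin{proof}
The function $\chi$ is nondecreasing, with limits $\pm1$ at $\pm\infty$. The integral over $[-R,R]$ equals $\int_{R-\kappa}^{R}\chi-\int_{-R-\kappa}^{-R}\chi$, which tends to $2\kappa$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mult}, the kernel of $[F,\hat a]$ is $a(g)D(t,t')$, where
\[
D(t,t'):=f(t)p-pf(t')=\begin{pmatrix}\chi(t)-\chi(t')&-\psi(t')\\ \psi(t)&0\end{pmatrix}.
\]
We have $\int\psi^2\,dt=\pi\mu$. Since $|\chi|\leq1$, Lemma \ref{shift} gives $\int(\chi(t)-\chi(t'))^2\,dt\leq4|k(g)|$. So the kernel is square integrable, and $[F,\hat a]$ is $\tau$-Hilbert-Schmidt.

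Now apply \eqref{trace} to $F[F,\hat a_0]$ and $[F,\hat a_1]$. As inversion exchanges $t$ and $t'$, we obtain
\[
\tau\big(F[F,\hat a_0][F,\hat a_1]\big)=\int_Ga_0(g)\,a_1(g^{-1})\int_\RB\tr\big(f(t)D(t,t')D(t',t)\big)\,dt\,dm(g).
\]
Using $f^2=1$, $p^2=p$ and $\tr(pf)=\chi$, we expand
\begin{align*}
\tr\big(f(t)D(t,t')D(t',t)\big)
&=\tr\big(pf(t')p-pf(t)-f(t)p+f(t)pf(t')pf(t)\big)\\
&=-2\big(\chi(t)-\chi(t')\big).
\end{align*}
By Lemma \ref{shift}, the inner integral is $-4k(g)=4k(g^{-1})$. Comparing with \eqref{phi},
\[
\tau\big(F[F,\hat a_0][F,\hat a_1]\big)=4\,\phi_{GV}(a_0,a_1),
\]
and the theorem follows from Definition \ref{chern}.
\end{proof}

\section{Relation with the local index formula}

MacDonald and Rennie reach the Chern character through the residue of a zeta function. We no longer need that residue, but its value also follows from Lemma \ref{rules}.

\begin{prop}
For $a_0,a_1\in\cA$ and $\operatorname{Re}z>0$, the operator $a_0[\cB,a_1](1+\cB^2)^{-\frac12-z}$ is trace class, and
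\[
\tau\big(a_0[\cB,a_1](1+\cB^2)^{-\frac12-z}\big)=\frac{\Gamma(\frac12)\Gamma(z)}{\Gamma(\frac12+z)}\,\phi_{GV}(a_0,a_1).
\]
In particular, the residue at $z=0$ is $\phi_{GV}(a_0,a_1)$.
\end{prop}

\begin{proof}
Let $w(t):=(1+t^2)^{-\frac14-\frac z2}$. This function is bounded and square integrable, and $w(t')/w(t)$ is bounded when $k(g)$ ranges over a bounded set. Hence
\[
K_0:=a_0(g)\,w(t'),\qquad K_1:=k(g)\,a_1(g)\,w(t')^2/w(t)
\]
are square integrable kernels. By \eqref{mult} and Proposition \ref{triple}, our operator is $L_{K_0}L_{K_1}$. By \eqref{trace} its trace is $\phi_{GV}(a_0,a_1)\int_\RB w(t)^2\,dt$, and the last factor is Euler's beta integral $B(\frac12,z)$.
\end{proof}

The numerical index formula, which has the form found for flows in \cite{Les,PR}, is equally direct. Let $P:=1_{[0,\infty)}(\cB)$, acting diagonally on $\cH^n$. The index of an operator on $P\cH^n$ is the trace of its kernel projection minus that of its adjoint.

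\begin{prop}
If $a\in M_n(\cA)$ and $U=1+a$ is unitary, then
\[
\Index_\tau(PUP)=-(\tau_Q\otimes\tr)\big(a^*\delta_1(a)\big).
\]
\end{prop}

\begin{proof}
Put $T:=PUP$, $X:=(1-P)aP$ and $Y:=Pa(1-P)$. Then $P-T^*T=X^*X$ and $P-TT^*=YY^*$. By \eqref{mult}, $X$ and $Y$ are convolution by $a(g)$ cut off to $k(g)\leq t<0$ and to $0\leq t<k(g)$ respectively, so both are $\tau$-Hilbert-Schmidt. The polar decomposition of $T$ intertwines $T^*T$ and $TT^*$ on the complements of their null spaces. Therefore
\[
\Index_\tau(T)=\tau(X^*X)-\tau(YY^*)=-\int_Gk(g)\tr\big(a(g)^*a(g)\big)\,dm(g).
\]
Replacing $g$ by $g^{-1}$ and using \eqref{phi} gives the result.
\end{proof}

\section{Concluding remarks}

The transverse geometry of the foliation entered the calculation only through the two facts in Lemma \ref{geom}: the function $k$ is an additive cocycle, and $m$ is invariant under inversion. No element of $\cA$ was differentiated, and every operator trace was that of a product of two Hilbert-Schmidt operators. This is why continuous kernels and non-Hausdorff groupoids required no separate treatment.

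The equivariant Kasparov classes which MacDonald and Rennie construct in all codimensions, and their comparison of $H^*$ with the bundle of transverse 2-jets, are separate results of \cite{MR}. We have neither used nor reproved them. Nor do we address their question about the Chern character in higher codimension.

\end{document}
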